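\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\left|#1\right|}

\title[Logarithmic stability by the binomial series]{A short proof of logarithmic stability for the source and the initial state of time-fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the recovery of the source or the initial state of a time-fractional diffusion equation from one boundary flux measurement, and give a short proof of the logarithmic stability estimates of Kian, Soccorsi and Triki. Their harmonic measure argument is replaced by the binomial series, whose terms are controlled by multiplying two elementary bounds. For an unknown in $H^k_0$ and a flux of size $\eps$, the proof gives the better rate $|\ln\eps|^{-k}$, with a constant independent of the fractional order. We also correct the hypothesis on the time factor of the source and the smallness threshold in the original statements.
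\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Settings}
Fix a bounded $C^2$ domain $\Omega\subset\R^d$, $d\ge2$, with outer unit normal $\nu$, and write $\R_+:=(0,+\infty)$. For $\alpha\in(0,1)$, the Caputo derivative is
$$
\partial_t^\alpha v(t):=\frac{1}{\Gamma(1-\alpha)}\,\frac{d}{dt}\int_0^t\frac{v(\tau)-v(0)}{(t-\tau)^{\alpha}}\,d\tau .
$$
This note concerns the initial boundary value problem (IBVP)
\begin{equation}\label{ibvp}
\begin{cases}
\partial_t^\alpha u-\Delta u=g(t)f(x) & \text{in }\R_+\times\Omega,\\
u(0,\cdot)=u_0 & \text{in }\Omega,\\
u=0 & \text{on }\R_+\times\partial\Omega,
\end{cases}
\end{equation}
a standard model of subdiffusion \cite{MK}. Throughout, $f\in L^2(\Omega)$, $u_0\in H^1_0(\Omega)$, and $g\in L^1(\R_+)\cap L^\infty(\R_+)$ is known. One of the two functions $f$, $u_0$ vanishes, and the other is to be estimated in terms of the flux $\partial_\nu u$ on $\R_+\times\partial\Omega$.

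\subsection{A brief review of earlier work}
Most results on the space-dependent factor of a subdiffusive source concern uniqueness, see e.g.\ \cite{JLLY,JK,J}. Stability in cylindrical domains is treated in \cite{KY,JKZ}. For general domains, logarithmic estimates of $\norm{f}_{L^2(\Omega)}$ and $\norm{u_0}_{L^2(\Omega)}$ are due to Kian, Soccorsi and Triki \cite{KST}, and we know of no other proof of them.

The argument of \cite{KST} has three parts. A Laplace transform in time and Green's formula bound the integrals of the unknown against real exponentials. This bound is carried over to the Fourier transform. Plancherel's theorem then gives the result. The second part uses the harmonic measure of a quadrant and the two-constants theorem. It requires an auxiliary factor vanishing to order $1+\lfloor2/\alpha\rfloor$ at the origin, which leads to a separate treatment of low frequencies, to three cases, and to an exponent depending on $\alpha$.

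We keep the first part and the use of Plancherel's theorem. For the second part we only need the binomial series and the identity $(y-1)(y+1)=y^2-1$. There is no potential theory, no auxiliary factor and no case distinction.

The tools are classical. The integrated binomial series is Newton's interpolation series \cite{No}. Taking the geometric mean of two bounds on the coefficients of a series is familiar from the power series proof of the three-circles inequality. Polynomial expansions have given logarithmic stability in several related problems: Talenti \cite{Ta} used Legendre polynomials for the Hausdorff moment problem, Garc\'ia-Ferrero and R\"uland \cite{GR} reduced truncated Fourier--Laplace transforms to that problem, and Isaev and Novikov \cite{IN} extrapolated Fourier transforms by truncated Chebyshev series. None of these stability results is used below.

\subsection{The direct problem}
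Let $A$ be the operator $-\Delta$ in $L^2(\Omega)$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$, and let $\widetilde v(p):=\int_0^{+\infty}e^{-pt}v(t)\,dt$ denote the Laplace transform. Weak solutions are understood as in \cite[Section 1.3]{KST}. By \cite[Theorem 1.3]{K}, the IBVP \eqref{ibvp} has exactly one weak solution $u$. It is characterized by the following property, which the reader may take as the definition: for every $p>0$ we have $e^{-pt}u\in L^1(\R_+;L^2(\Omega))$ and
\begin{equation}\label{resolvent}
\widetilde u(p)=(A+p^\alpha)^{-1}\big(\widetilde g(p)f+p^{\alpha-1}u_0\big).
\end{equation}
(The identity is stated in \cite{K} for large $p$, and both sides are analytic in $p>0$.) The next statement gives a meaning to the measurement.

\begin{proposition}\label{pr-direct}
The weak solution $u$ belongs to $L^{2/\alpha}(\R_+;H^{7/4}(\Omega))$.
\end{proposition}

For $u_0\in H^2(\Omega)\cap H^1_0(\Omega)$ this is contained in \cite[Proposition 1.1]{KST}. Appendix \ref{app-direct} gives a proof along the same lines for all $u_0\in H^1_0(\Omega)$. Since $\partial_\nu$ is bounded from $H^{7/4}(\Omega)$ to $L^2(\partial\Omega)$, the size of the data,
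$$
\eps:=\norm{\partial_\nu u}_{L^{2/\alpha}(\R_+;L^2(\partial\Omega))},
$$
is finite.

\subsection{Inverse problems}
Let $k\in\N:=\{1,2,\dots\}$. Our first estimate concerns the source.

\begin{theorem}\label{thm-source}
Let $\alpha\in(0,1)$, $f\in H^k_0(\Omega)$ and $u_0=0$. Suppose that, for some $c_0>0$,
\begin{equation}\label{gcond}
p\abs{\widetilde g(p)}\ge c_0,\qquad p\ge1 .
\end{equation}
There is a constant $C$, depending only on $\Omega$, $d$, $k$ and $c_0$, such that for all $M\ge\norm{f}_{H^k(\Omega)}$,
\begin{equation}\label{main}
\norm{f}_{L^2(\Omega)}\le CM\Big(\ln\frac M\eps\Big)^{-k}\qquad\text{if }0<\eps<M .
\end{equation}
In particular,
\begin{equation}\label{main-bis}
\norm{f}_{L^2(\Omega)}\le 2^kC\norm{f}_{H^k(\Omega)}\abs{\ln\eps}^{-k}
\qquad\text{if }0<\eps<\eps_0:=\min\big(e^{-1},\norm{f}_{H^k(\Omega)}^2\big).
\end{equation}
\end{theorem}

The initial state obeys the same bounds.

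\begin{theorem}\label{thm-initial}
Let $\alpha\in(0,1)$, $u_0\in H^k_0(\Omega)$ and $f=0$. Then the conclusions of Theorem \ref{thm-source} hold with $u_0$ in place of $f$, and with $C$ depending only on $\Omega$, $d$ and $k$.
\end{theorem}

For comparison, Theorems 1.1 and 1.2 of \cite{KST}\footnote{All statement numbers and comments refer to the arXiv text of \cite{KST}.} assert, for $d=2,3$, $\theta\in(0,1)$ and $\phi=f$ or $u_0$, that
\begin{equation}\label{old}
\norm{\phi}_{L^2(\Omega)}\le C\norm{\phi}_{H^k(\Omega)}\abs{\ln\eps}^{-\frac{\sigma}{1+\theta}}\qquad\text{if }0<\eps<\eps_0 .
\end{equation}
Here, with $s=1+\lfloor2/\alpha\rfloor$, the exponent is $\sigma=k$ if $s\le d+\frac{d^2}{2k}$, and $\sigma=\frac{d^2}{2(s-d)}<k$ otherwise. As $\abs{\ln\eps}>1$, estimate \eqref{main-bis} implies \eqref{old} in both regimes and for every $\theta$. It also shows that the exponent need not deteriorate as $\alpha\to0$. Our formulation departs from that of \cite{KST} on two further points, where a correction is needed.

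\begin{enumerate}[i)]
\item In \cite{KST} it is assumed that $\abs{\widetilde g(p)}\ge c_0$ for all $p>0$. No bounded $g$ satisfies this, because $\abs{\widetilde g(p)}\le\norm{g}_{L^\infty(\R_+)}/p$. Condition \eqref{gcond} is weaker. It holds for every $g\ge0$ that is bounded below by a positive constant near $t=0$.

\item In \cite{KST} the threshold $\eps_0$ is said to depend on $\phi$ only through the ratio $\norm{\phi}_{H^k(\Omega)}/\norm{\phi}_{L^1(\Omega)}$. Read literally, this is false. Take $\phi=u_0\neq0$, so that $\eps>0$ by \eqref{fourier} below, and replace $u_0$ by $\lambda u_0$. The ratio is unchanged, and \eqref{old} would give $\norm{u_0}_{L^2(\Omega)}\le C\norm{u_0}_{H^k(\Omega)}\abs{\ln(\lambda\eps)}^{-\sigma/(1+\theta)}\to0$ as $\lambda\downarrow0$. So $\eps_0$ must depend on the size of $\phi$, as it does in \eqref{main-bis}. Such a dependence is also present in the proof in \cite{KST}, through a constant of the form $1+C\norm{\phi}_{L^1(\Omega)}$.
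\end{enumerate}

In view of i), one may ask what must be assumed on $g$ to get the rate $k/(1+\theta)$ of \cite{KST}. The following complement shows that $g\ne0$ is enough. It is not needed for the two theorems.

\begin{proposition}\label{pr-anyg}
In Theorem \ref{thm-source}, replace \eqref{gcond} by $g\neq0$. Then for every $\theta\in(0,1)$, estimates \eqref{main} and \eqref{main-bis} hold with the exponent $-\frac{k}{1+\theta}$ in place of $-k$, and with $C$ depending only on $\Omega$, $d$, $k$, $\theta$, $\alpha$ and $g$.
\end{proposition}

\subsection{Outline}
Both theorems are proved in Section \ref{sec-proof}. Appendix \ref{app-direct} contains the proof of Proposition \ref{pr-direct}, and Appendix \ref{app-anyg} that of Proposition \ref{pr-anyg}.

\section{Proof of Theorems \ref{thm-source} and \ref{thm-initial}}\label{sec-proof}

We write $\kappa:=\sup_{x\in\Omega}|x|$ and $\widehat\phi(\xi):=\int_\Omega e^{-ix\cdot\xi}\phi(x)\,dx$.

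\subsection{Preliminaries}
As in \cite[Section 2.1]{KST}, we test the equation against real exponentials. Let $\eta\in\mathbb S^{d-1}$, $\omega\ge1$ and $p:=\omega^{2/\alpha}\geq 1$. Since $(-\Delta+p^\alpha)e^{\omega x\cdot\eta}=0$, Green's formula and \eqref{resolvent} give
$$
\int_\Omega\big(\widetilde g(p)f+p^{\alpha-1}u_0\big)e^{\omega x\cdot\eta}\,dx=-\int_{\partial\Omega}\partial_\nu\widetilde u(p)\,e^{\omega x\cdot\eta}\,dS .
$$
By Proposition \ref{pr-direct}, the integral defining $\widetilde u(p)$ converges in $H^{7/4}(\Omega)$, so it commutes with $\partial_\nu$. H\"older's inequality with $\frac1r=1-\frac\alpha2$ then yields
$$
\norm{\partial_\nu\widetilde u(p)}_{L^2(\partial\Omega)}\le(rp)^{-1/r}\eps\le p^{\frac\alpha2-1}\eps=\frac{\omega\eps}{p}.
$$
Multiplying by $p$, we arrive at
\begin{equation}\label{green}
\abs{\int_\Omega\big(p\widetilde g(p)f+\omega^2u_0\big)e^{\omega x\cdot\eta}\,dx}\le|\partial\Omega|^{1/2}\,\omega e^{\kappa\omega}\eps,\qquad\omega\ge1,\ \eta\in\mathbb S^{d-1}.
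\end{equation}

The binomial series takes us from real exponentials to the Fourier transform.

\begin{lemma}\label{lem}
Let $\phi\in L^1(\Omega)$, $\eta\in\mathbb S^{d-1}$, and $a,h>0$ with $e^{\kappa h}<2$. Put
\begin{equation}\label{mu}
\mu_j:=\int_\Omega\phi(x)\,e^{ax\cdot\eta}\big(e^{hx\cdot\eta}-1\big)^j\,dx,\qquad j=0,1,2,\dots
\end{equation}
If $|\mu_j|\le Bq^j$ for all $j$, where $B\ge0$ and $0<q<1$, then
$$
|\widehat\phi(\rho\eta)|\le B(1-q)^{-(a+\rho)/h},\qquad\rho\ge0 .
$$
\end{lemma}

\begin{proof}
Set $z:=-(a+i\rho)/h$. Since $|e^{hx\cdot\eta}-1|\le e^{\kappa h}-1<1$ on $\Omega$, the series
$$
e^{-i\rho x\cdot\eta}=e^{ax\cdot\eta}\big(e^{hx\cdot\eta}\big)^z=e^{ax\cdot\eta}\sum_{j\ge0}\binom zj\big(e^{hx\cdot\eta}-1\big)^j
$$
converges uniformly there. Integrating against $\phi$, we get
$$
|\widehat\phi(\rho\eta)|=\bigg|\sum_{j\ge0}\binom zj\mu_j\bigg|\le B\sum_{j\ge0}\frac{|z|(|z|+1)\cdots(|z|+j-1)}{j!}\,q^j=B(1-q)^{-|z|},
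$$
and $|z|\le(a+\rho)/h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-source}}\label{sec-source}
By linearity we may take $M=1$. Below, $C$ denotes constants depending only on $\Omega$, $d$, $k$ and $c_0$. Put $b:=\kappa+c_0^{-1}|\partial\Omega|^{1/2}$. From \eqref{gcond}, \eqref{green} and the inequality $y\le e^y$ we have
\begin{equation}\label{real}
\abs{\int_\Omega f(x)e^{\omega x\cdot\eta}\,dx}\le\eps e^{b\omega},\qquad\omega\ge1,\ \eta\in\mathbb S^{d-1}.
\end{equation}

Define $h>0$ by $e^{2bh}=\frac54$, and let $\mu_j$ be given by \eqref{mu} with $\phi=f$ and $a=1$. We estimate $\mu_j$ in two ways. Bounding the integrand, and using $\norm{f}_{L^1(\Omega)}\le|\Omega|^{1/2}$ and $\kappa\le b$, gives
$$
|\mu_j|\le|\Omega|^{1/2}e^b\,(e^{bh}-1)^j .
$$
Expanding the $j$-th power and applying \eqref{real} to each term gives
$$
|\mu_j|\le\sum_{l=0}^j\binom jl\eps e^{b(1+lh)}=\eps e^b\,(e^{bh}+1)^j .
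$$
The product of the two bounds is $|\mu_j|^2\le C\eps\,(e^{2bh}-1)^j=C\eps\,4^{-j}$. Thus Lemma \ref{lem} applies in every direction $\eta$ with $q=\frac12$, and with $c:=h^{-1}\ln4$ we obtain
\begin{equation}\label{fourier}
|\widehat f(\xi)|^2\le C\eps\,e^{c|\xi|},\qquad\xi\in\R^d .
\end{equation}

So far $\eps\ge0$ was arbitrary. Now let $0<\eps<1$. The extension of $f$ by zero lies in $H^k(\R^d)$ with the same norm, so Plancherel's theorem and \eqref{fourier} show that for all $R>0$,
$$
(2\pi)^d\norm{f}_{L^2(\Omega)}^2\le C\eps R^de^{cR}+R^{-2k}\int_{|\xi|>R}|\xi|^{2k}|\widehat f(\xi)|^2\,d\xi\le C\big(\eps e^{2cR}+R^{-2k}\big).
$$
The choice $R=\abs{\ln\eps}/(4c)$ gives
\begin{equation}\label{end}
\norm{f}_{L^2(\Omega)}^2\le C\big(\eps^{1/2}+\abs{\ln\eps}^{-2k}\big)\le C\abs{\ln\eps}^{-2k},
\end{equation}
which is \eqref{main}.

To deduce \eqref{main-bis}, apply \eqref{main} with $M=\norm{f}_{H^k(\Omega)}$. If $0<\eps<\eps_0$, then $\eps<\eps^{1/2}<M$, and hence $\ln(M/\eps)\ge\frac12\abs{\ln\eps}$. \qed

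\subsection{Proof of Theorem \ref{thm-initial}}
Since $f=0$ and $\omega^2\ge1$, estimate \eqref{green} shows that $u_0$ satisfies \eqref{real} with $b:=\kappa+|\partial\Omega|^{1/2}$. The equation is not used after \eqref{real}, so the rest of Section \ref{sec-source} applies to $u_0$ word for word. \qed

\appendix

\section{Proof of Proposition \ref{pr-direct}}\label{app-direct}

For $\beta\in\{\alpha,1\}$, let $E_{\alpha,\beta}(z):=\sum_{j\ge0}z^j/\Gamma(\alpha j+\beta)$ be the Mittag-Leffler function. By \cite[Section 1.2.7]{P}, $E_{\alpha,\beta}(-\tau)=\tau^{-1}/\Gamma(\beta-\alpha)+O(\tau^{-2})$ as $\tau\to+\infty$, where $1/\Gamma(0)=0$. Therefore, with constants depending on $\alpha$ and $\Omega$,
\begin{equation}\label{ml}
|E_{\alpha,1}(-\tau)|\le C(1+\tau)^{-1},\qquad|E_{\alpha,\alpha}(-\tau)|\le C(1+\tau)^{-2},\qquad\tau\ge0 .
\end{equation}
Following \cite{SY}, put $S_0(t):=E_{\alpha,1}(-t^\alpha A)$, $S_1(t):=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha A)$ and
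$$
v(t):=S_0(t)u_0+\int_0^tg(t-\tau)S_1(\tau)f\,d\tau .
$$
Let $\lambda_1>0$ be the least eigenvalue of $A$. For $\lambda\ge\lambda_1$ and $0\le\gamma\le m$ we have
$$
\lambda^\gamma(1+\lambda t^\alpha)^{-m}\le\min\big(t^{-\alpha\gamma},\lambda_1^{\gamma-m}t^{-\alpha m}\big).
$$
Taking $(\gamma,m)=(\frac38,1)$ and $(\frac78,2)$, we deduce from \eqref{ml} and the spectral theorem that
\begin{align*}
\norm{A^{7/8}S_0(t)u_0}_{L^2(\Omega)}&\le C\min\big(t^{-3\alpha/8},t^{-\alpha}\big)\norm{A^{1/2}u_0}_{L^2(\Omega)},\\
\norm{A^{7/8}S_1(t)f}_{L^2(\Omega)}&\le C\min\big(t^{\alpha/8-1},t^{-\alpha-1}\big)\norm{f}_{L^2(\Omega)} .
\end{align*}
As $D(A^{1/2})=H^1_0(\Omega)$, the first right-hand side is in $L^{2/\alpha}(\R_+)$. The second is in $L^1(\R_+)$, and $g\in L^{2/\alpha}(\R_+)$. Young's inequality thus gives $v\in L^{2/\alpha}(\R_+;D(A^{7/8}))$. Moreover, $D(A^{7/8})$ embeds in $H^{7/4}(\Omega)$, by interpolation between $D(A)\subset H^2(\Omega)$ and $L^2(\Omega)$.

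It remains to see that $v=u$. Termwise integration shows that the Laplace transform of $t^{\beta-1}E_{\alpha,\beta}(-\lambda t^\alpha)$ equals $p^{\alpha-\beta}/(p^\alpha+\lambda)$ when $p^\alpha>\lambda$. By \eqref{resolvent}, the components of $u$ and $v$ along any eigenfunction of $A$ have the same Laplace transform for large $p$, so they coincide. \qed

\section{Continuation from a bounded interval}\label{app-anyg}

We prove Proposition \ref{pr-anyg} by using Lemma \ref{lem} with a smaller step $h$. Again we take $M=1$, and constants may now depend on $\theta$, $\alpha$ and $g$.

The function $\widetilde g$ is analytic on $\R_+$ and not identically zero. Hence there are $a\ge1$ and $0<\ell\le\frac1{8\kappa}$ such that $\widetilde g(\omega^{2/\alpha})\ne0$ for $\omega\in[a,a+\ell]$. By \eqref{green},
\begin{equation}\label{interval}
\abs{\int_\Omega f(x)e^{\omega x\cdot\eta}\,dx}\le C\eps,\qquad\omega\in[a,a+\ell],\ \eta\in\mathbb S^{d-1}.
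\end{equation}
Set $n:=\lceil\abs{\ln\eps}^{1/(1+\theta)}\rceil$, $h:=\ell/n$ and $q:=4\kappa h\le\frac12$. Since $n\ln(4/q)=o(\abs{\ln\eps})$ as $\eps\to0$, there is $\eps_1\in(0,1)$, independent of $f$, such that $\eps\le(q/4)^n$ whenever $\eps<\eps_1$. For $\eps\in[\eps_1,1)$ the claim follows from $\norm{f}_{L^2(\Omega)}\le1$, so we assume $\eps<\eps_1$.

Let $\mu_j$ be given by \eqref{mu} with $\phi=f$. For $j\le n$, expanding the power and using \eqref{interval} gives
$$
|\mu_j|\le C2^j\eps\le C2^{-n}q^n\le C2^{-n}q^j .
$$
For $j>n$, bounding the integrand and using $e^{\kappa h}-1\le2\kappa h=q/2$ gives
$$
|\mu_j|\le C(q/2)^j\le C2^{-n}q^j .
$$
As $(1-q)^{-1/h}\le e^{2q/h}=e^{8\kappa}$, Lemma \ref{lem} yields $|\widehat f(\xi)|^2\le C4^{-n}e^{16\kappa|\xi|}$. This is \eqref{fourier} with $4^{-n}$ in place of $\eps$ and $c=16\kappa$. The computation leading to \eqref{end} now gives
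$$
\norm{f}_{L^2(\Omega)}\le Cn^{-k}\le C\abs{\ln\eps}^{-\frac k{1+\theta}},
$$
and the analogue of \eqref{main-bis} follows as before. \qed

\end{document}
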